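\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title{\bf Classification of exactly solvable multicomponent spinless fermions with nearest neighbour hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-particle eigenvectors of Sasaki's multi-Krawtchouk and multi-Meixner fermions are polynomials times a fixed vector. We determine all irreducible real nearest neighbour systems with this property on the same two lattices, in every dimension $n\ge2$ and with no assumption on the spectrum. On the simplex of size $N\ge\max(7,n+2)$ there are exactly three types: the Krawtchouk type, a Heisenberg type whose vertices are Krawtchouk cells, and an exceptional type living on contingency tables. Two new families of fermions are solved explicitly. One has a linear plus quadratic spectrum. The other has a spectrum labelled by pairs of partitions. On the semi-infinite lattice, every system with non-positive hopping amplitudes splits into Charlier, Meixner and inclusion blocks.
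\end{abstract}

\section{Introduction}
\label{sec:intro}

A difference equation for multivariate orthogonal polynomials, written as a real symmetric matrix $\cH$, gives a solvable fermion Hamiltonian $\cH_f=\sum_{x,y}c_x^\dagger\cH(x,y)c_y$. Sasaki \cite{sasaki} obtained four systems in this way. The two built on the multivariate Krawtchouk and Meixner polynomials have nearest neighbour hopping. The two built on Rahman like polynomials have hopping of unrestricted range.

Without a bound on the range, every weight occurs, since one may assign an energy to each degree of its orthogonal polynomials. Nearest neighbour hopping is far more restrictive. In this paper we find all such systems on the simplex (Theorem \ref{th:list}) and, for non-positive hopping amplitudes, on the semi-infinite lattice (Theorem \ref{th:orthant}). Each of the two nearest neighbour systems of \cite{sasaki} is the star graph case of one entry of these lists. The list on the simplex contains two further families which we solve in closed form, the {\em Hahn-Krawtchouk fermions} and the {\em table fermions}. The lists also contain Heisenberg magnets on arbitrary graphs, for which no closed formula for the spectrum is claimed.

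The closest earlier classification is that of Iliev and Xu \cite{IX}. They use the same difference operators and allow some other domains, but they require the eigenvalue to depend only on the total degree. That requirement excludes the systems of \cite{sasaki}, and it is removed here. Carinci, Giardin\`a and Redig \cite{CGR} classified consistent particle systems whose jump rates depend only on the occupations of the two vertices involved. In the new families the rates depend on other coordinates as well.

Several members of the lists are known. The Krawtchouk type goes back to Griffiths \cite{Gri}; see \cite{MT,GVZ} for the polynomials and Bernard et al.\ \cite{bernard} for the fermions. The Heisenberg type with one-point cells is the inclusion or partial exclusion process \cite{CGR}. It includes the multivariate Hahn system of Karlin and McGregor \cite{KM,sasakiH}, and is related to Gaudin models \cite{IG}. Its weights with larger cells occur in the theory of exchangeable urns \cite{EPP,SS}. Simper \cite{simper} diagonalised a different chain on contingency tables, in which the margins are fixed. We have not found the two new families of Hamiltonians in the literature.

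Section two contains the setting and the list on the simplex. The Hahn-Krawtchouk fermions are solved in section three and the table fermions in section four. Section five proves that the list is complete. The semi-infinite lattice is treated in section six.

\section{Nearest neighbour fermions on the simplex}
\label{sec:setting}

\subsection{Polynomial Hamiltonians}

Let $n\ge2$ and $V=\{0,1,\ldots,n\}$, and let $e_j$ be the unit vectors of $\mathbb R^V$. Put
\[
x_U\eqdef\sum_{j\in U}x_j\quad(U\subset V),\qquad
\cX_N\eqdef\{x\in\mathbb N_0^V\mid x_V=N\}.
\]
Dropping $x_0$ gives the finite lattice of \cite{sasaki}. We write $\cP_k$ for the polynomials of degree at most $k$ and $(a)_k$ for the shifted factorial.

Let $\cH$ be a real symmetric matrix on $\cX_N$. We call it
\begin{itemize}
\item {\em nearest neighbour} if $\cH(x,y)=0$ unless $y=x$ or $y=x-e_i+e_j$;
\item {\em irreducible} if its non-zero entries connect $\cX_N$;
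\item {\em polynomial} if it has an eigenvector $\phi_0$ without zeros such that every space $\phi_0\cP_k$ is invariant.
\end{itemize}
The last condition says that there is an orthogonal eigenbasis $\phi_0P_m$ in which the $P_m$ of degree at most $k$ span $\cP_k$. The hops in \cite{sasaki} are those with $i=0$ or $j=0$.

After sign changes $c_x\to\pm c_x$ and the addition of a constant to $\cH$, we may assume $\phi_0=\sqrt W>0$ and $\cH\phi_0=0$. Then $L\eqdef-\phi_0^{-1}\cH\phi_0$ has the form
\begin{equation}
Lf(x)=\sum_{i\ne j}r_{ij}(x)\bigl(f(x-e_i+e_j)-f(x)\bigr),\qquad r_{ij}(x)=x_i\,g_{ij}(x-e_i),
\label{L}
\end{equation}
with real functions $g_{ij}$ on $\cX_{N-1}$, of any sign. With $w(x)\eqdef W(x)\prod_jx_j!$, the symmetry of $\cH$ reads
\begin{equation}
w(z+e_i)\,g_{ij}(z)=w(z+e_j)\,g_{ji}(z),\qquad z\in\cX_{N-1}.
\label{bal}
\end{equation}
The matrix is recovered from $\cH(x,x)=\sum_{i\neq j}r_{ij}(x)$ and
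\begin{equation}
\cH(z+e_i,z+e_j)=-\,{\rm sgn}\bigl(g_{ij}(z)\bigr)\sqrt{(z_i+1)(z_j+1)g_{ij}(z)g_{ji}(z)}.
\label{Hg}
\end{equation}
Let $c_x,c_x^\dagger$ satisfy the canonical anti-commutation relations. If $\{\hat\phi_m\}$ is a real orthonormal eigenbasis of $\cH$ with eigenvalues $\cE(m)$, then, as in \cite{sasaki},
\begin{equation}
\cH_f=\sum_{x,y}c_x^\dagger\cH(x,y)c_y=\sum_m\cE(m)\,\hat c_m^\dagger\hat c_m,\qquad
\hat c_m\eqdef\sum_x\hat\phi_m(x)c_x .
\label{Hf}
\end{equation}
So it is enough to classify and diagonalise the operators $L$.

\subsection{The three types}

Divide $V$ into {\em cells} $I,J,\ldots$. Choose $p_j>0$ with $p_I=1$ for every cell, and real numbers $h_{ij}=h_{ji}$ for $i,j$ in the same cell. Put
\begin{equation}
g_{ij}(z)=\begin{cases}
p_j\,G_{IJ}(z),& i\in I,\ j\in J\ne I,\\[2pt]
p_j\bigl(h_{ij}-\sum_{J\ne I}G_{IJ}(z)\bigr),& i,j\in I,
\end{cases}
\qquad W(x)\propto\bar w(x)\prod_j\frac{p_j^{x_j}}{x_j!},
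\label{list}
\end{equation}
where $G_{IJ}$ and $\bar w$ are of one of the types below. A family of numbers is {\em admissible} if all its members are positive or all are less than $1-N$.

\paragraph{Type (K).} There is one cell, and $\bar w=1$.

\paragraph{Type (H).} There are at least two cells, $c_{IJ}=c_{JI}$ are real, $(a_J)$ is admissible, and
\begin{equation}
G_{IJ}(z)=c_{IJ}(a_J+z_J),\qquad \bar w(x)=\prod_J(a_J)_{x_J}.
\end{equation}

\paragraph{Type (T).} The cells are the entries $(r,s)$ of an $R\times S$ table, with $R,S\ge2$. The row and column sums are denoted by $x_{r\bullet}$ and $x_{\bullet s}$. The families $(a_r)$ and $(b_s)$ are each admissible, $\gamma\ne0$, and
\begin{gather}
G_{(r,s)(r',s)}(z)=\gamma\,(a_{r'}+z_{r'\bullet}),\qquad
G_{(r,s)(r,s')}(z)=-\gamma\,(b_{s'}+z_{\bullet s'}),\label{T}\\
\bar w(x)=\prod_r(a_r)_{x_{r\bullet}}\prod_s(b_s)_{x_{\bullet s}}.\nonumber
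\end{gather}
All other $G_{IJ}$ vanish.

\medskip
We write $\theta$ for the sum of the $a$'s and $\theta'$ for the sum of the $b$'s.

\begin{theorem}\label{th:list}
Types {\rm(K), (H)} and {\rm(T)} define polynomial nearest neighbour Hamiltonians for every $N$. If $N\ge\max(7,n+2)$, then every irreducible polynomial nearest neighbour Hamiltonian on $\cX_N$ is of one of these types, up to the sign changes and the constant above.
\end{theorem}

\begin{proof}[Proof of the first assertion]
Admissibility makes the sign of $\bar w$ constant on $\cX_N$, and \eqref{bal} follows by substitution. Since $G_{IJ}$ does not involve $z_I$, for $j\in J$ we have
\[
Lx_j=p_j\,Lx_J+\sum_{k\in J}h_{jk}(p_jx_k-p_kx_j),\qquad
Lx_J=\sum_{I\ne J}\bigl(x_IG_{IJ}(x)-x_JG_{JI}(x)\bigr).
\]
The last sum is zero for (K) and equals $\sum_{I\neq J}c_{IJ}(a_Jx_I-a_Ix_J)$ for (H). For (T) and $J=(r,s)$ it equals
\begin{align*}
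&\gamma\bigl[x_{\bullet s}(a_r+x_{r\bullet})-(\theta+N)x_J\bigr]
-\gamma\bigl[x_{r\bullet}(b_s+x_{\bullet s})-(\theta'+N)x_J\bigr]\\
&\qquad=\gamma\bigl[a_rx_{\bullet s}-b_sx_{r\bullet}-(\theta-\theta')x_J\bigr].
\end{align*}
So $Lx_j\in\cP_1$ in all cases. Also $r_{ij}\in\cP_2$. Taylor's formula in \eqref{L} now gives $L\cP_k\subset\cP_k$.
\end{proof}

In type (T) neither the row moves nor the column moves preserve $\cP_1$ on their own. Their quadratic terms cancel because of the opposite signs in \eqref{T}. The second assertion is proved in \S\ref{sec:complete}.

\section{Hahn-Krawtchouk fermions}
\label{sec:HK}

\subsection{Hahn-Krawtchouk polynomials}

We first separate the variables inside the cells, for all three types at once. On a cell $I$, the map $v_i\mapsto\sum_{j\in I}p_jh_{ij}(v_i-v_j)$ is symmetric for the weight $p$ and kills constants. Complete the constant $1$ to a $p$-orthonormal eigenbasis by vectors $v^\alpha$, with eigenvalues $\lambda_\alpha$. Each label $\alpha$ belongs to one cell.

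For $m=(m_\alpha)$ with entries in $\mathbb N_0$, let $m_I$ be the sum of the $m_\alpha$ belonging to $I$, and let $|m|=\sum_Im_I$. Define $K_m$ by
\begin{equation}
\sum_mK_m(x)\,u^m=\prod_I\prod_{i\in I}\Bigl(1+\sum_{\alpha\text{ in }I}u_\alpha v^\alpha_i\Bigr)^{x_i}.
\end{equation}
It is a product over the cells of multivariate Krawtchouk polynomials \cite{Gri,MT}, and it vanishes if $x_I<m_I$ for some $I$.

Let $L_m$ be the operator of the same type with each cell shrunk to a point, with $N$ replaced by $N-|m|$, and with $z_I$ replaced by $z_I+m_I$ in $G$. The last replacement only shifts the parameters $a$ and $b$. They remain admissible, and their sums become $\theta+|m|$ and $\theta'+|m|$.

\begin{theorem}\label{th:cells}
Let $|m|\le N$ and $-L_mf=\bar\cE f$. Then
\begin{equation}
P(x)=K_m(x)\,f\bigl((x_I-m_I)_I\bigr)\quad\text{satisfies}\quad
-LP=\Bigl(\sum_\alpha m_\alpha\lambda_\alpha+\bar\cE\Bigr)P.
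\label{prod}
\end{equation}
As $m$ varies and $f$ runs through an eigenbasis of $L_m$, these functions form an eigenbasis of $L$.
\end{theorem}

\begin{proof}
We use the oscillator realisation, as in \cite{GVZ}. Represent a function $P$ on $\cX_N$ by the homogeneous polynomial $\sum_xP(x)t^x/x!$. Then $L=\sum t_i\,g_{ij}\,(\partial_j-\partial_i)$, where the argument $z_k$ of $g_{ij}$ acts as $t_k\partial_k$. Introduce the variables $\tau_I=\sum_{i\in I}t_i$ and $\tau_\alpha=\sum_iv_i^\alpha t_i$. Orthonormality gives $\sum_{j\in J}p_j\partial_j=\partial_{\tau_J}$. The terms of $L$ containing $G_{IJ}$ are therefore
\[
\sum_{i\in I}t_iG_{IJ}(\partial_{\tau_J}-\partial_i)-\sum_{i\in I}t_iG_{IJ}(\partial_{\tau_I}-\partial_i)
=\tau_IG_{IJ}(\partial_{\tau_J}-\partial_{\tau_I}).
\]
The terms containing $h$ add up to $-\sum_\alpha\lambda_\alpha\tau_\alpha\partial_{\tau_\alpha}$. Moreover $z_I$ acts as $\tau_I\partial_{\tau_I}+\sum_{\alpha\text{ in }I}\tau_\alpha\partial_{\tau_\alpha}$.

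Hence $L$ acts as $L_m-\sum m_\alpha\lambda_\alpha$ on the polynomials $\prod_\alpha\tau_\alpha^{m_\alpha}\cdot F$, where $F$ depends on the $\tau_I$ only. The whole space is the direct sum of these subspaces. Finally, expanding $\exp(\sum_I\tau_I+\sum_\alpha u_\alpha\tau_\alpha)$ in $u$ shows that $K_m$ is represented by $e^{\sum\tau_I}\prod_\alpha\tau_\alpha^{m_\alpha}/m_\alpha!$. Taking the part of degree $x_I$ in each cell gives \eqref{prod}.
\end{proof}

Now take type (H) with $R$ cells and $c_{IJ}=c$ for all $I\neq J$. Then $L_m$ is the operator of Karlin and McGregor \cite{KM}. Its eigenvectors are the multivariate Hahn polynomials of degree $k$, with eigenvalue $ck(k-1+\theta+|m|)$. This is also the case $S=1$ of Theorem \ref{th:table} below. We call the resulting products \eqref{prod} Hahn-Krawtchouk polynomials.

\subsection{Exactly solvable Hahn-Krawtchouk fermions}

For this system, the fermion Hamiltonian given by \eqref{Hg} and \eqref{list} takes the diagonal form \eqref{Hf} with
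\begin{equation}
\cE(m,k)=\sum_\alpha m_\alpha\lambda_\alpha+c\,k\,(k-1+\theta+|m|),\qquad k+|m|\le N.
\label{EHK}
\end{equation}
The label $(m,k)$ occurs $\binom{k+R-2}{k}$ times. The modes $\hat\phi$ are obtained by orthonormalising the vectors $\sqrt WP$ within each eigenspace. The couplings $h_{ij}$ inside the cells are arbitrary.

For type (K) we have $L_m=0$, and only the first term of \eqref{EHK} remains. The multi-Krawtchouk fermion of \cite{sasaki} is the case $p_j=\eta_j$, $h_{0j}=1/\eta_j$, with all other $h_{ij}$ zero, where $\eta_j$ are the multinomial probabilities of that paper.

\section{Table fermions}
\label{sec:table}

\subsection{Table polynomials}

By Theorem \ref{th:cells} it is enough to treat type (T) with one-point cells. We allow $S=1$ here. A function on $\cX_N$ is the same as a symmetric function of $N$ pairs $(\sigma_t,\sigma'_t)$, $t=1,\ldots,N$. Here $\sigma_t\in\{1,\ldots,R\}$, $\sigma'_t\in\{1,\ldots,S\}$, and $x_{(r,s)}$ counts the pairs equal to $(r,s)$.

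For a partition $\mu$ of $k$, let $[\mu]$ be the irreducible module of the symmetric group $\mathfrak S_k$. Write $\xi\succ\mu$ if $\xi_1\ge\mu_1\ge\xi_2\ge\mu_2\ge\cdots$. We use four standard facts \cite{FH}.
\begin{itemize}
\item The sum of all transpositions acts on $[\mu]$ as ${\rm ct}(\mu)=\frac12\sum_i\mu_i(\mu_i-2i+1)$.
\item The multiplicity of $[\mu]$ in $(\mathbb R^q)^{\otimes k}$ is $d_q(\mu)$, the dimension of the irreducible $GL_q$ module with highest weight $\mu$. It is zero if $\mu$ has more than $q$ parts.
\item Inducing $[\mu]\otimes{\rm triv}$ from $\mathfrak S_k\times\mathfrak S_{N-k}$ to $\mathfrak S_N$ gives the sum of the $[\xi]$ with $|\xi|=N$ and $\xi\succ\mu$.
\item The invariants in $[\xi]\otimes[\xi']$ have dimension $\delta_{\xi\xi'}$.
\end{itemize}

For $A\subset\{1,\ldots,N\}$, let $n_r(\sigma_A)$ be the number of $t\in A$ with $\sigma_t=r$, and put $\omega_A=\prod_r(a_r)_{n_r(\sigma_A)}$. Let $\Psi_A$ be the space of functions of $\sigma_A=(\sigma_t)_{t\in A}$ whose sum over any one variable is zero. Thus $\Psi_A\cong(\mathbb R^{R-1})^{\otimes|A|}$. Let $\Psi_A^\mu$ be its $[\mu]$-isotypic part, where $|\mu|=|A|$. Define $\omega'_B$ and $\Psi_B'^{\,\nu}$ in the same way from $\sigma'$ and $(b_s)$. Finally, put
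\begin{equation}
\varepsilon_\theta(\mu)\eqdef|\mu|\,\theta+\binom{|\mu|}2+{\rm ct}(\mu).
\end{equation}

\begin{theorem}\label{th:table}
For $\psi\in\Psi_A^\mu$ and $\psi'\in\Psi_B'^{\,\nu}$, the function
\begin{equation}
P(x)=\sum_{\pi\in\mathfrak S_N}\pi\cdot\left[\frac{\psi(\sigma_A)}{\omega_A(\sigma_A)}\,
\frac{\psi'(\sigma'_B)}{\omega'_B(\sigma'_B)}\right]
\label{tablepoly}
\end{equation}
is a polynomial in $x$ of degree at most $|A\cup B|$, and
\begin{equation}
-LP=\gamma\bigl(\varepsilon_\theta(\mu)-\varepsilon_{\theta'}(\nu)\bigr)P.
\end{equation}
For fixed $\mu,\nu$ these functions span a space of dimension
\begin{equation}
d_{R-1}(\mu)\,d_{S-1}(\nu)\;\#\{\xi\mid |\xi|=N,\ \xi\succ\mu,\ \xi\succ\nu\}.
\label{mult}
\end{equation}
The space of all functions on $\cX_N$ is the direct sum of these spaces.
\end{theorem}

The ratios $\psi/\omega_A$ are completely degenerate kernels in the sense of the Hoeffding decomposition for urns \cite{peccati}, here without the requirement of symmetry. For another use of Schur-Weyl duality in diagonalising a Markov chain, see \cite{DLR}.

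\begin{proof}
On functions of $\sigma_A$, with $k=|A|$, define
\begin{gather*}
M_Af(\sigma)=\sum_{t\in A}\sum_r\bigl(a_r+n_r(\sigma_{A\setminus t})\bigr)\bigl(f(\sigma^{t\to r})-f(\sigma)\bigr),\\
Z_A=\sum_{\{t,u\}\subset A}(t\,u),\qquad D_A=Z_A-M_A-\binom k2,
\end{gather*}
where $\sigma^{t\to r}$ is $\sigma$ with $\sigma_t$ replaced by $r$. Omit the subscript when $A=\{1,\ldots,N\}$.

Let $f$ depend on $\sigma_A$ only. For $t\in A$ and $u\notin A$, replacing $\sigma_t$ by $\sigma_u$ acts on $f$ as the transposition $(t\,u)$. With $Y=\sum_{t\in A,\,u\notin A}(t\,u)$ this gives
\[
Mf=\bigl(M_A+Y-k(N-k)\bigr)f,\qquad Zf=\Bigl(Z_A+Y+\tbinom{N-k}2\Bigr)f.
\]
Subtracting, we obtain $Df=D_Af$.

Now take $f=\psi/\omega_A$ with $\psi\in\Psi_A^\mu$. For each $t\in A$,
\[
\sum_r\bigl(a_r+n_r(\sigma_{A\setminus t})\bigr)f(\sigma^{t\to r})=\frac1{\omega_{A\setminus t}}\sum_r\psi(\sigma^{t\to r})=0.
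\]
Hence $M_Af=-k(\theta+k-1)f$. Since $Z_Af={\rm ct}(\mu)f$, we get $Df=\varepsilon_\theta(\mu)f$.

By admissibility $\omega_A$ has constant sign. For the weight $|\omega_A|$, the space $\Psi_A/\omega_A$ is the orthogonal complement of the functions of $\sigma_A$ which omit a variable. By induction on $|A|$, the spaces $\Psi_A/\omega_A$ span all functions of $\sigma$. Their sum is direct because $\sum_A(R-1)^{|A|}=R^N$. So the functions of $\sigma$ form the direct sum of the spaces
\[
F_\mu=\bigoplus_{|A|=|\mu|}\Psi^\mu_A/\omega_A\ \cong\ d_{R-1}(\mu)\bigoplus_{\xi\succ\mu}[\xi],
\]
and $D=\varepsilon_\theta(\mu)$ on $F_\mu$. Define $M'$, $D'$ and $F'_\nu$ likewise for $\sigma'$.

By \eqref{T}, $L$ is the restriction of $\gamma(M\otimes1-1\otimes M')$ to the $\mathfrak S_N$-invariant functions. On these, $(t\,u)\otimes1=1\otimes(t\,u)$, so $Z\otimes1=1\otimes Z$. Therefore
\[
-L=\gamma\,(D\otimes1-1\otimes D').
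\]
The invariant functions form the direct sum of the spaces $(F_\mu\otimes F'_\nu)^{\mathfrak S_N}$. Each of these is spanned by the functions \eqref{tablepoly} and has dimension \eqref{mult}. Lastly, the symmetrisation of a function of $q$ of the pairs is a combination of products of binomial coefficients $\prod_j\binom{x_j}{q_j}$ with $\sum q_j=q$, so it lies in $\cP_q$.
\end{proof}

\subsection{Exactly solvable table fermions}

Combining Theorems \ref{th:cells} and \ref{th:table}, {\em every} system of type (T) takes the diagonal form \eqref{Hf} with
\begin{equation}
\cE(m,\mu,\nu)=\sum_\alpha m_\alpha\lambda_\alpha
+\gamma\bigl(\varepsilon_{\theta+|m|}(\mu)-\varepsilon_{\theta'+|m|}(\nu)\bigr).
\end{equation}
The multiplicity of the label $(m,\mu,\nu)$ is \eqref{mult} with $N$ replaced by $N-|m|$. Suppose that $\gamma>0$, $a_r>0$, $b_s<1-N$ and the $h_{ij}$ are large. Then all $g_{ij}$ are non-negative, so $L$ generates a Markov chain and $\sqrt W$ is the one-particle ground state.

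The smallest example is $R=S=2$ with one-point cells, on a three-dimensional lattice. Its levels are
\[
\gamma\bigl[k(k+\theta-1)-l(l+\theta'-1)\bigr],\qquad 0\le k,l\le N,
\]
and the label $(k,l)$ occurs $1+\min(k,l,N-k,N-l)$ times.

\section{Completeness of the list}
\label{sec:complete}

Let $\cH$ be irreducible, polynomial and nearest neighbour, with $N\ge\max(7,n+2)$. Call $ij$ an {\em edge} if $g_{ij}\not\equiv0$. By \eqref{bal} this relation is symmetric, and the resulting graph on $V$ is connected. Multiplying \eqref{bal} along a closed path $i_1,\ldots,i_q,i_{q+1}=i_1$ gives
\begin{equation}
\prod_{a=1}^q g_{i_ai_{a+1}}(z)=\prod_{a=1}^q g_{i_{a+1}i_a}(z).
\label{cyc}
\end{equation}
We shall use the fact that a polynomial of degree at most $M$ on the hyperplane $x_V=M$ is zero if it vanishes on $\cX_M$. Top degree parts of polynomials are regarded as forms on $E=\{x\in\mathbb R^V\mid x_V=0\}$.

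\subsection{Affine rates}

\begin{lemma}\label{lem:affine}
Each $g_{ij}$ is affine. Write it as a constant plus $C_{ij}(z)=\sum_kC_{ij}^kz_k$, normalised by $C_{ij}^i=0$, and put $c_{ij}=C_{ij}^j$. Then, for distinct $i,j,k$,
\begin{equation}
C_{ij}^k=-C_{kj}^i,\qquad\qquad \sum_{l\ne i}C_{il}^j=c_{ji}.
\label{rel}
\end{equation}
\end{lemma}

\begin{proof}
Apply $L$ to $(y_i-x_i)(y_j-x_j)$ and to $(y_i-x_i)(y_j-x_j)^2$, as functions of $y$, and evaluate at $y=x$. This shows $r_{ij}+r_{ji}\in\cP_2$ and $r_{ji}-r_{ij}\in\cP_3$. So $r_{ij}\in\cP_3$. As it vanishes on the face $x_i=0$, we get $g_{ij}\in\cP_2$.

The cubic parts of $r_{ij}$ and $r_{ji}$ cancel. Hence the quadratic part of $g_{ij}$ is $x_jT_{ij}$, where $T_{ij}=-T_{ji}$ is a linear form on $E$. The cubic part of $Lx_i$ vanishes, so $\sum_{j\neq i}x_jT_{ij}=0$. In the coordinates $x_k$, $k\ne i$, write $T_{ij}=\sum_{k\neq i}T_{ijk}x_k$. Then $T_{ijk}=-T_{ikj}$. In particular $T_{ijj}=0$, and so also $T_{jik}=-T_{ijk}$.

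If some $T_{ijk}$ were non-zero, the forms $T_{ij},T_{jk},T_{ki}$ would all be non-zero. For the triangle $ijk$, \eqref{cyc} has degree $6\le N-1$, so it is a polynomial identity. Its top degree part says that $x_ix_jx_kT_{ij}T_{jk}T_{ki}$ equals its own negative, a contradiction. Thus $g_{ij}$ is affine.

The quadratic part of $Lx_j$ is
\begin{equation}
Q_j(x)=\sum_{i\ne j}\bigl(x_iC_{ij}(x)-x_jC_{ji}(x)\bigr).
\label{Q}
\end{equation}
It vanishes on $E$ and contains no squares $x_i^2$. Evaluating at $e_i-e_k$ shows that all its coefficients vanish, and this is \eqref{rel}.
\end{proof}

\subsection{Margins}

Call an edge {\em flat} if $g_{ij}/g_{ji}$ is constant. A directed edge $i\to j$ {\em enters} $U$ if $i\notin U$ and $j\in U$. An edge {\em crosses} $U$ if one of its two directions enters $U$.

\begin{lemma}\label{lem:margin}
There is a family of non-empty proper subsets $U\subset V$, called margins, and there are numbers $a_U$, such that:
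\begin{enumerate}
\item[\rm(i)] every edge $i\to j$ entering a margin $U$ has $g_{ij}=c_{ij}(a_U+z_U)$ with $c_{ij}\ne0$;
\item[\rm(ii)] a flat edge crosses no margin;
\item[\rm(iii)] if $i\to j$ is not flat and enters no margin, then $g_{ij}$ is constant.
\end{enumerate}
In particular, an edge enters at most one margin, and an edge which is not flat crosses at least one.
\end{lemma}

\begin{proof}
We compare linear factors, as in the Ore-Sato theorem on hypergeometric terms \cite{AP}. For a directed edge $\epsilon=(i\to j)$ with step $s=e_j-e_i$, put $\rho_\epsilon(x)=g_{ij}(x-e_i)/g_{ji}(x-e_i)$. Let $\epsilon'=(k\to l)$ have step $s'$. Multiplying \eqref{bal} round the parallelogram with sides $s,s'$ gives
\begin{equation}
\rho_\epsilon(x)\rho_{\epsilon'}(x+s)=\rho_{\epsilon'}(x)\rho_\epsilon(x+s').
\label{plaq}
\end{equation}
With denominators cleared, this has degree at most $4$ and holds for $x\in e_i+e_k+\cX_{N-2}$. So it is an identity of rational functions.

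Fix a linear form $\ell$ which is non-zero on $E$, and put $\ell_k=\ell(e_k)$. Define $d_\epsilon(t)$ as a sum of at most two terms: $e^{at}$ if the numerator of $\rho_\epsilon$ is proportional to $\ell(x)+a$, and $-e^{bt}$ if the denominator is proportional to $\ell(x)+b$. Unique factorisation in \eqref{plaq} gives
\begin{equation}
d_\epsilon(t)\bigl(e^{\ell(s')t}-1\bigr)=d_{\epsilon'}(t)\bigl(e^{\ell(s)t}-1\bigr).
\label{div}
\end{equation}
Call $\ell$ {\em active} if some $d_\epsilon\ne0$. By connectedness some edge has $\ell(s)\ne0$. So, for active $\ell$, \eqref{div} shows that $d_\epsilon\ne0$ exactly when $\ell(s)\ne0$. Letting $t\to0$ shows that $\delta=d_\epsilon(0)/\ell(s)$ is the same for all these edges.

We claim that for active $\ell$ the numbers $\ell_k$ take only two values. Suppose they take at least three. The following consequence of \eqref{rel} will be used.
\begin{quote}
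$(*)$ If the linear part of $g_{ij}$ is $\kappa_{ij}\ell$ on $E$, with $\kappa_{ij}\ne0$, then $C_{ij}^k=\kappa_{ij}(\ell_k-\ell_i)$. Hence $j$ is adjacent to every $k\neq j$ with $\ell_k\ne\ell_i$.
\end{quote}

{\em Case $\delta\ne0$.} Rescale $\ell$ so that $\delta=1$. Then $\ell(s)\in\{0,\pm1\}$ on all edges, and $(*)$ applies to every edge with $\ell(s)=1$. There are three consecutive values $v,v+1,v+2$, and an edge $i\to j$ from the value $v+1$ to the value $v+2$. By $(*)$, $j$ is adjacent to a vertex with value $v$. This is impossible.

{\em Case $\delta=0$.} Now $(*)$ applies to both directions of every edge $ij$ with $\ell_i\ne\ell_j$. Take such an edge and a vertex $k$ with a third value. Applying $(*)$ to $i\to j$ and then to $k\to j$ shows that $j$ is adjacent to all other vertices. The same holds for $i$. So every vertex lies on such an edge, and the graph is complete.

By \eqref{rel}, $\kappa_{ij}=\kappa_{kj}$ whenever $\ell_i,\ell_j,\ell_k$ are distinct. Hence $\kappa_{ij}=\kappa_j$ is independent of $i$. For $\ell_j\ne\ell_i$ we now have $C_{ik}^j=\kappa_k(\ell_j-\ell_i)$ for all $k\ne i$; when $\ell_k=\ell_i$, use $C_{ik}^j=-C_{jk}^i$. The second relation in \eqref{rel} becomes $\sum_{k\in V}\kappa_k=0$. So there is an edge $\epsilon=(i\to j)$ with $\ell(s)\ne0$ and $\kappa_i\kappa_j<0$.

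Write $d_\epsilon=e^{at}-e^{bt}$. Choose $\epsilon'$ with $0\neq|\ell(s')|\ne|\ell(s)|$, and write $d_{\epsilon'}=e^{a't}-e^{b't}$. Comparing exponents in \eqref{div} gives
\[
\{|a-b|,|\ell(s')|\}=\{|a'-b'|,|\ell(s)|\},
\]
so $|a-b|=|\ell(s)|$. By \eqref{bal}, $g_{ij}g_{ji}\ge0$ on $\cX_{N-1}$. Since $\kappa_i\kappa_j<0$, the values of $\ell$ on $\cX_{N-1}$ lie in an interval of length $|\ell(s)|$. But its values at $(N-1)e_i$ and $(N-1)e_j$ differ by $(N-1)|\ell(s)|$. This proves the claim.

Thus every active form agrees on $E$ with a multiple of some $x_U$. For $\ell=x_U$, \eqref{div} shows that all edges entering $U$ have the same $d_\epsilon$. Declare $U$ a margin if $x_U$ is active and this $d_\epsilon$ contains a numerator term $e^{a_Ut}$. Then (i) holds. A flat edge has $d_\epsilon=0$ for all $\ell$, which gives (ii). If $i\to j$ is not flat and $g_{ij}$ is not constant, then the linear part of $g_{ij}$ is active and $\ell(s)\ne0$. The side which the edge enters is then a margin, which gives (iii).
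\end{proof}

\subsection{Cells}

Define the cells to be the connected components of the graph of flat edges. Margins are unions of cells, and an edge is flat exactly when it lies inside a cell. Two cells are {\em adjacent} if an edge joins them.

On a flat edge, $g_{ij}/g_{ji}$ is positive by \eqref{bal}. A cycle has length at most $n+1\le N-1$, so there is a point of $\cX_{N-1}$ at which none of its $g$'s vanishes. By \eqref{cyc}, the product of the ratios round any cycle in a cell is therefore one. So there are $p_j>0$, with $p_I=1$ for each cell, such that $g_{ij}=p_jf_{ij}$ and $f_{ij}=f_{ji}$ inside the cells.

\begin{lemma}\label{lem:cell}
For cells $I\ne J$ there are numbers $c_{IJ}$ such that $c_{ij}=p_jc_{IJ}$ for $i\in I$, $j\in J$. If $c_{IJ}\neq0$, all the edges from $I$ to $J$ enter one margin $U_{IJ}$. Put $C_{IJ}^K=c_{IJ}$ if $c_{IJ}\ne0$ and $K\subset U_{IJ}$, and put $C_{IJ}^K=0$ otherwise. Then, for distinct cells $I,J,K$,
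\begin{equation}
C_{IJ}^K=-C_{KJ}^I,\qquad\qquad\sum_{M\ne I}C_{IM}^J=c_{JI}.
\label{relc}
\end{equation}
For $i,j\in I$ we have $C_{ij}(z)=-p_j\sum_{J\ne I}\sum_KC_{IJ}^Kz_K$.
\end{lemma}

\begin{proof}
Fix a cell $J$. Let $E_J$ be the set of vectors of $E$ supported in $J$. For $j,k\in J$, let $\ell_{jk}=\ell_{kj}$ be the linear part of $f_{jk}$ restricted to $E_J$. By Lemma \ref{lem:margin}, the terms of \eqref{Q} with $i\notin J$ vanish on $E_J$. Hence
\[
\sum_{k\in J\setminus j}(x_kp_j-x_jp_k)\,\ell_{jk}(x)=0,\qquad x\in E_J.
\]
Extend $\ell_{jk}$ to $\mathbb R^J$ by requiring it to vanish on the vector $(p_k)_{k\in J}$. Both factors are invariant under translation by this vector, so the identity holds on $\mathbb R^J$.

Taking $x=e_k$ gives $\ell_{jk}(e_k)=0$, and by symmetry $\ell_{jk}(e_j)=0$. Taking $x=e_k+e_l$ with $j,k,l$ distinct gives $\ell_{jk}(e_l)=-\ell_{jl}(e_k)$. An array which is symmetric in its first two indices and antisymmetric in its last two is zero. So $\ell_{jk}=0$.

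It follows that $C_{kj}^l=0$ for $j,k,l\in J$, and that $C_{kj}^i/p_j=C_{jk}^i/p_k$ for $i\notin J$. By \eqref{rel} and Lemma \ref{lem:margin}, $C_{kj}^i=-C_{ij}^k=-c_{ij}$. Hence there are numbers $c_{iJ}$ with
\begin{equation}
c_{ij}=p_jc_{iJ},\qquad C_{kj}^i=-p_jc_{iJ}\qquad(j,k\in J,\ i\notin J).
\label{in}
\end{equation}
Now let $i\in I$ and $j\in J\neq I$. In the second relation of \eqref{rel}, the terms with $l\in I$ add up to $-(1-p_i)c_{jI}$, and the right hand side is $p_ic_{jI}$. So
\[
\sum_{l\notin I}C_{il}^j=c_{jI}.
\]
The left hand side depends on $j$ only through $J$, since margins are unions of cells. Thus $c_{jI}=c_{JI}$, and we have the second relation in \eqref{relc}. The first relation follows from \eqref{rel}. The last assertion follows from \eqref{in} and the second relation.
\end{proof}

\subsection{Arrangement of the cells}

From now on we regard cells as points and margins as sets of cells. For adjacent $I,J$, at least one of $c_{IJ},c_{JI}$ is non-zero.

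If there is only one cell, Lemma \ref{lem:cell} gives type (K). Suppose there are several cells and each margin is a single cell. Then \eqref{relc} says $c_{IJ}=c_{JI}$. So every cell is a margin, and the rates between cells are those of type (H).

It remains to consider the case of a margin with at least two cells. Let $I\to J$ enter such a margin $U$, and let $K\in U\setminus\{J\}$. By \eqref{relc},
\begin{equation}
K\to J\ \text{ enters a margin }U'\ni I,\qquad c_{KJ}=-c_{IJ}\ne0.
\label{corner}
\end{equation}

{\em (a) The cells $I$ and $K$ are not adjacent.} Otherwise $I\to K$ enters $U$ and $K\to I$ enters $U'$. Applying \eqref{corner} to these edges gives $c_{JK}=-c_{IK}$ and $c_{JI}=-c_{KI}$. It also shows that $J\to K$ enters a margin containing $I$, which $J\to I$ then enters too. The top degree part of \eqref{cyc} for this triangle gives $c_{IJ}c_{JK}c_{KI}=c_{IK}c_{KJ}c_{JI}$. The three sign changes contradict this.

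{\em (b) Some cell $M\notin U\cup U'$ is adjacent to both $I$ and $K$.} By (a) and \eqref{relc}, $\sum_MC_{IM}^K=0$. The term $M=J$ is non-zero, so $C_{IM}^K=-C_{KM}^I\ne0$ for some other $M$. This $M$ is adjacent to $I$ and $K$. By (a), $J$ is the only neighbour of $I$ in $U$ and the only neighbour of $K$ in $U'$. So $M\notin U\cup U'$.

In particular $M\to K$ enters $U$. By connectedness every margin is entered somewhere. Hence every margin is entered at each of its cells.

{\em (c) The only margins containing $J$ are $U$ and $U'$.} A third one would be entered by an edge $M\to J$. This edge enters no other margin, so $M\in U\cap U'$. Then \eqref{corner} gives both $c_{MJ}=-c_{IJ}$ and $c_{MJ}=-c_{KJ}$, which contradicts $c_{KJ}=-c_{IJ}\neq0$.

\medskip
By \eqref{corner} and (c), $U\cap U'=\{J\}$, and every other cell of $U\cup U'$ is adjacent to $J$. No further cell is adjacent to $J$, since its edge would enter two margins. Both $U$ and $U'$ have at least two cells, so the same conclusions hold at each neighbour of $J$. By connectedness they hold at every cell.

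The cells are therefore the edges of a connected simple graph $\Gamma$ whose vertices are the margins. Two cells are adjacent when they share a vertex, and all degrees in $\Gamma$ are at least two. By (a), $\Gamma$ has no triangle. By (b), the two ends of any path with three edges are joined. So $\Gamma$ has no odd cycle and has diameter at most two. It is thus complete bipartite, and the margins are the rows and columns of an $R\times S$ table with $R,S\ge2$.

By \eqref{corner}, all edges entering row $r$ at the cell $(r,s)$ have one coefficient $\gamma_{rs}$, and those entering column $s$ at that cell have coefficient $-\gamma_{rs}$. For $I,J$ in the same row or column, the second relation in \eqref{relc} reads $c_{IJ}=c_{JI}$. So $\gamma_{rs}$ is constant along rows and columns, and we obtain \eqref{T}.

In both (H) and (T), the last assertion of Lemma \ref{lem:cell} gives the rates \eqref{list} inside the cells. It remains to check admissibility. Let $i\to j$ enter the margin $U'$, and let $j\to i$ enter the margin $U$. The function $a_{U'}+z_{U'}$ has no zero on $\cX_{N-1}$. Otherwise no hop would connect two consecutive values of $x_{U'}$, and $\cH$ would be reducible. The same holds for $a_U+z_U$. Since $c_{IJ}=c_{JI}$, \eqref{bal} shows that the two functions have the same sign at each point. Taking $z=(N-1)e_i$ and $z=(N-1)e_j$ shows that $a_U,a_{U'}$ are both positive or both less than $1-N$. Admissibility follows by connectedness.

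Finally, by irreducibility \eqref{bal} determines $W$ up to a factor. This completes the proof of Theorem \ref{th:list}.\qed

\section{Fermions on the semi-infinite lattice}
\label{sec:orthant}

Now let the lattice be $\mathbb N_0^n$. Put $e_0=0$, $r_{0j}=g_{0j}$ and $w=W\prod_{j\ge1}x_j!$. Then \eqref{L}, \eqref{bal} and \eqref{cyc} keep their form, with $z\in\mathbb N_0^n$. We call $\cH$ polynomial if $\cH\sqrt W=0$ for a weight $W>0$ with finite moments of all orders, and $L\cP_k\subset\cP_k$ for all $k$. We assume, as holds in \cite{sasaki}, that the off-diagonal entries of $\cH$ are non-positive. This means $g_{ij}\ge0$.

\begin{theorem}\label{th:orthant}
Such an irreducible nearest neighbour $\cH$ is polynomial if and only if $\{1,\ldots,n\}$ splits into blocks $B$, with no hopping between different blocks, on each of which the rates have one of the following forms. Here $i,j\in B$, $h_{ij}=h_{ji}\ge0$, $g_{j0}=h_{0j}\ge0$, and $W$ is the product of the block weights.
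\[
\begin{array}{llll}
 & g_{ij} & g_{0j} & \text{\rm weight}\\[3pt]
\text{\rm Charlier} & h_{ij}p_j & h_{0j}p_j & \prod_jp_j^{x_j}/x_j!\\[3pt]
\text{\rm Meixner} & h_{ij}p_j & h_{0j}p_j(\beta+z_B) & (\beta)_{x_B}\prod_jp_j^{x_j}/x_j!\\[3pt]
\text{\rm inclusion} & h_{ij}(a_j+z_j) & h_{0j}\vartheta(a_j+z_j) & \prod_j(a_j)_{x_j}\vartheta^{x_j}/x_j!
\end{array}
\]
The parameters satisfy $p_j,\beta,a_j>0$ and $0<\vartheta<1$, and $p_B<1$ in a Meixner block.
\end{theorem}

\begin{proof}
The listed rates satisfy \eqref{bal}, $r_{ij}\in\cP_2$ and $Lx_j\in\cP_1$, and the weights have all moments. So they are polynomial. We prove the converse in three steps.

{\em Step 1: quadratic parts.} Using $x_0=-\sum_{j\ge1}x_j$ as an extra coordinate, we find as in Lemma \ref{lem:affine} that $r_{ij}$ is a polynomial and $r_{ij}+r_{ji}\in\cP_2$. Non-negativity then gives $r_{ij}\in\cP_2$. Its quadratic part $q_{ij}$ is non-negative on $\mathbb N_0^n$.

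Since $Lx_i$ is affine, $\sum_j(q_{ij}-q_{ji})=0$ for all $i\in V$. If $q_{ij}(y)>q_{ji}(y)$ for some edge and some $y\in\mathbb N_0^n$, the same inequality therefore holds along a whole directed cycle. By \eqref{cyc}, the products of $r_{kl}(z+e_k)$ over the edges $k\to l$ of this cycle and of its reverse are equal. Putting $z=ty$ and letting $t\to\infty$ gives a contradiction. So $q_{ij}=q_{ji}$.

For $i,j\ge1$ this means that $g_{ij}$ is a constant plus $c_{ij}z_j$, with $c_{ij}=c_{ji}$. For an edge $0j$ it means that $g_{j0}=\ell(z)+d$ and $g_{0j}-z_j\ell(z)\in\cP_1$, for some linear form $\ell$.

{\em Step 2: $\ell=0$.} Suppose not. For each step $s$ along an edge, let $R_s(x)$ be the rational function which gives $W(x+s)/W(x)$ by \eqref{bal}. As $x_j\to\infty$ we have $R_{e_j}=\chi+O(1/x_j)$. Here $\chi=1$ if $\ell(e_j)\ne0$. Otherwise $\chi=(\ell(x)+d')/(\ell(x)+d)$ for some constant $d'$.

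For generic values of the other coordinates,
\[
\frac{R_{e_j}(x+s)}{R_{e_j}(x)}=\frac{R_s(x+e_j)}{R_s(x)}\longrightarrow1\qquad(x_j\to\infty).
\]
So $\chi$ is invariant under all the steps, and these generate $\mathbb Z^n$. Hence $\chi$ is constant, and therefore equal to $1$. Then $W$ is bounded below by a negative power of $x_j$ along some lattice half-line. This contradicts the finiteness of the moments. Thus $g_{j0}$ is constant and $g_{0j}$ is affine.

{\em Step 3: margins.} Identity \eqref{div} holds as before, now for linear forms $\ell$ on $\mathbb R^n$. On no edge do $g_{ij}$ and $g_{ji}$ have non-zero parallel linear parts. So an active $\ell$ has $\delta\ne0$, and we normalise $\delta=1$. Then $\ell(s)\in\{0,\pm1\}$, and on all edges with $\ell(s)=1$ the numerator of $\rho_\epsilon$ is a multiple of one function $\ell(x)+a$.

If one of these edges is $i\to j$ with $i,j\ge1$, then $\ell=x_j$. Otherwise they are all of the form $0\to j$. In that case $\ell=x_U$, where $U$ is a union of components of the graph with the vertex $0$ removed. Calling these sets margins, we have $g_{ij}=k_{ij}(a_U+z_U)$ on an edge entering a margin $U$, and $g_{ij}=k_{ij}$ on any other edge. Non-negativity and irreducibility give $k_{ij}>0$ and $a_U>0$. A closed path enters each margin as often as it leaves it. So \eqref{cyc} gives $k_{ij}=h_{ij}p_j$ with $h$ symmetric, $p_j>0$ and $p_0=1$.

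Let $Z$ be a component of the graph with $0$ removed. It is joined to $0$ by an edge, and that edge enters at most one margin. Suppose $c_{ij}\ne0$ for an edge of $Z$. Then $\{i\}$ and $\{j\}$ are margins, so every edge of $Z$ at $i$ or $j$ has $c\ne0$. By connectedness every vertex of $Z$ is a margin. The symmetry $c_{ij}=c_{ji}$ makes $p_j$ constant on $Z$, so $Z$ is an inclusion block.

If there is no such edge, $Z$ is either contained in one margin and disjoint from the others, or disjoint from all margins. The components contained in a given margin form a Meixner block. Those disjoint from all margins form a Charlier block. Summability of $W$ gives $p_B<1$ and $\vartheta<1$.
\end{proof}

In a Charlier or Meixner block the $r_{ij}$ are affine, so $L$ acts on leading terms as a derivation. The fermion energies are therefore $\sum_jm_j\lambda_j$, where $\lambda_j$ are the eigenvalues of $-L$ on $\cP_1/\cP_0$. For the corresponding polynomials see \cite{GMVZ,IM}. The multi-Meixner fermion of \cite{sasaki} is a single Meixner block with $h_{0j}=1/p_j$ and $h_{ij}=0$ for $i,j\ge1$.

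\section*{Declarations}
No data and no computer calculations were used in this work.

\end{document}
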